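# A Convergent Phase for Particle Propagation in External Gravitational Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar particle in a weak gravitational field is often described by a plane wave times a phase factor computed to first order in the metric deviation. We prove that, for analytic fields, the covariant Klein-Gordon equation has an exact solution of this form, whose complex phase is a convergent series in the field. Curvature is retained, and no field equation or coordinate condition is imposed. The series converges for every wavelength, mass and momentum if the field strength is below $10^{-3}(\rho/T)^2$, where $\rho$ is the length scale of the field and $T$ the propagation time. This condition is optimal up to the numerical constant. For a smooth lens, convergence extends to the focal distance, apart from a constant and a squared logarithm. The phase generated by Papini's two-point potential is the classical limit of the first term.

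## I. INTRODUCTION

A gravitational field can be very weak and still shift the phase of a particle by many radians. An expansion of the wave function in powers of the field is then inefficient, and it is natural to expand its logarithm instead. One would like to know whether this expansion converges, and whether it continues to do so as the wavelength goes to zero.

Cai and Papini [1], and Papini [2], solve the covariant Klein-Gordon (KG) equation to first order in $\gamma_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ by $\phi=(1-i\Phi_G/\hbar)\phi_0$, where $\phi_0=e^{-ik\cdot x/\hbar}$ and

$$\Phi_G=\int_P^x dz^\lambda K_\lambda(z,x),\qquad K_\lambda=-\tfrac12\left[(\gamma_{\alpha\lambda,\beta}-\gamma_{\beta\lambda,\alpha})(x^\alpha-z^\alpha)-\gamma_{\beta\lambda}\right]k^\beta . \tag{1}$$

The verification in [2] uses $\Phi_{G,\mu\nu}=k_\alpha\Gamma^\alpha_{\mu\nu}$, which is integrable only if $k_\alpha R^\alpha{}_{\mu\nu\sigma}=0$. An iteration for the higher orders is proposed there, without a convergence estimate.

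The expansion of $\ln\phi$ goes back to Rytov, and its accuracy was discussed by Keller [3]. Machida [4] proved its convergence for diffuse waves from norms of the Born operator. A criterion of that type requires the wave itself to be weakly perturbed, so it deteriorates at high frequency. In gravitational lensing, low orders of $\ln\phi$ have been calculated [5], and post-Born terms are known to grow with frequency [6,7]. For bounded integrable thin lenses the expansion of $\phi$ itself converges at any frequency, but many terms are needed when the frequency is high [8].

Expansions in $\hbar$ [9] are in general only asymptotic. For analytic coefficients they give exponentially accurate approximate solutions [10], and Gérard used a complex phase in a related nonlinear problem [11]. A local, small-$\hbar$ form of our conclusion can presumably be extracted from that theory. We know of no earlier proof that the phase series converges for all wavelengths at once, over a time of the optimal order.

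We use $c=1$ and signature $(+,-,-,-)$, and write $k^\mu=(E,\mathbf k)$, $E>0$, $k^2=m^2\ge0$, $\mathbf v=\mathbf k/E$. The KG equation is

$$\hbar^2\partial_\mu\left(\sqrt{-g}\,g^{\mu\nu}\partial_\nu\phi\right)+m^2\sqrt{-g}\,\phi=0 . \tag{2}$$

To treat all masses together, let capital indices run from 0 to 4, with $\eta^{44}=-1$, $k_4=m$ and $\partial_4=0$. Define

$$h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu},\qquad h^{44}=1-\sqrt{-g},\qquad h^{\mu4}=0 . \tag{3}$$

We assume that $h$ is the Fourier transform of a measure $\hat h$ and that, for some length $\rho$,

$$h^{AB}(x)=\int e^{-iq\cdot x}\,d\hat h^{AB}(q),\qquad \epsilon\equiv\int d\sigma<\infty,\qquad d\sigma=(1+\rho|q|)\,e^{\rho|q|}\,d|\hat h| . \tag{4}$$

Here $|q|=\max(|q_0|,|\mathbf q|)$, and $|\hat h|$ is the total variation in the Euclidean operator norm. The field may be static or time dependent.

For a propagation time $T\ge\rho$ we introduce the recoil frequency and the time for which a mode acts coherently on the particle,

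$$\Omega(\mathbf q)=\frac{\sqrt{m^2+|\mathbf k+\hbar\mathbf q|^2}-E}{\hbar},\qquad \tau(q)=\min\left\{T,\frac{2}{|q_0-\Omega|}\right\}.$$

Note that $|\Omega|\le|\mathbf q|$. The expansion parameter is

$$\delta=10^3\,\frac{T}{\rho^2}\int\tau\,d\sigma\;\le\;10^3\,\epsilon\,\frac{T^2}{\rho^2}. \tag{5}$$

**Main result.** *If $\delta<1$, then on $0\le t\le T$ equation (2) has the exact solution*

$$\phi=e^{-i\Phi/\hbar}\phi_0,\qquad \Phi=\sum_{p\ge1}\Phi^{(p)},\qquad |\Phi^{(p)}|\le\left(\frac{E\rho^2}{100\,T}+\frac\hbar3\right)\delta^{\,p}, \tag{6}$$

*where $\Phi^{(p)}$ is homogeneous of degree $p$ in $h$. The bound also holds for complex $\mathbf x$ with $|\mathrm{Im}\,\mathbf x|\le\rho/8$. The solution equals $\phi_0$ at $t=0$, and its initial time derivative is given by (16).*

The right side of (5) contains neither $\hbar$ nor $k$. Sections II and III prove the result. Section IV relates it to (1), and Section V shows that its conditions are essentially necessary.

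## II. THE PHASE BELOW RESONANCE

We set $\rho=1$, $\ell=\hbar/E$ and $\vartheta=\int\tau\,d\sigma$. In this section and the next, $h$ may be complex and we assume $\delta\le1$, that is, $T\vartheta\le10^{-3}$.

The vector $\hat k=k/E$ has Euclidean length $\sqrt2$ and satisfies $\eta^{AB}\hat k_A\hat k_B=0$. With $\phi=\phi_0\chi$, equation (2) becomes

$$D_A\left[(\eta^{AB}+h^{AB})D_B\chi\right]=0,\qquad D_A=\hat k_A+i\ell\partial_A . \tag{7}$$

Substituting $\chi=e^{-i\psi/\ell}$, with $\psi=\Phi/E$, gives the quantum Hamilton-Jacobi equation

$$L\psi=-D_A(h^{AB}\hat k_B)-\mathcal N,\qquad L=2\hat k^\mu\partial_\mu+i\ell\,\partial^2, \tag{8}$$

$$\mathcal N=\eta^{AB}\psi_{,A}\psi_{,B}+h^{AB}(2\hat k_A+\psi_{,A})\psi_{,B}+i\ell\,(h^{AB}\psi_{,B})_{,A}.$$

Since $2\Omega+\ell\Omega^2=2\mathbf v\cdot\mathbf q+\ell\mathbf q^2$, on a mode $e^{i\mathbf q\cdot\mathbf x}$ we have

$$L=F\,(\partial_t+i\Omega),\qquad F=2+\ell(\Omega+i\partial_t). \tag{9}$$

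The zeros of $F$ correspond to negative-frequency waves, which harmonics of high order can excite resonantly. We therefore solve (8) only up to an order at which this cannot happen, and treat the rest by the linear equation (7).

Let $h_j$ be the part of $h$ in the shell $j-1\le|q|<j$, and let $H_j$ be the mass of $|\hat h|$ in that shell. Replace $h$ by $\sum_{j\ge1}\xi^jh_j$, where $\xi$ is a formal parameter that will be set to 1. We seek

$$\psi_<=\sum_{n=1}^N\xi^n\psi_n,\qquad N=\left\lfloor\frac1{3\ell}\right\rfloor,$$

solving (8) through order $\xi^N$. If $N=0$, then $\psi_<=0$. The grading of harmonics by order is borrowed from Hamiltonian perturbation theory [12]. The growing time weight below is a form of the shrinking analyticity radius of the Cauchy-Kovalevskaya method [13].

*i. Norms.* For a function of $\mathbf x$, let $\|f\|$ be the total variation of its Fourier measure. This norm dominates the supremum and is submultiplicative. We say that $f(t,\mathbf x)$ has grade $n$ if its spatial spectrum lies in $|\mathbf q|\le n$. For such a function we put

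$$|f|_n=\sup_{r\ge0}\ \sup_{0\le t\le T}\ (2n)^{-r}\,e^{-nt/2T}\,\|\partial_t^rf(t)\| .$$

The Leibniz rule and the binomial theorem give the first of the inequalities

$$|ff'|_{n+n'}\le|f|_n|f'|_{n'},\qquad|\partial f|_n\le3n|f|_n,\qquad|h_j|_j\le H_j . \tag{10}$$

In the second, $\partial$ is a gradient or a divergence. Its time part contributes $2n$ and its space part $n$.

In shell $j$ we have $\tau\ge1/j$ and $j\le1+|q|$. Hence

$$H\equiv\sum_je^jH_j\le e\,\vartheta\le3\vartheta . \tag{11}$$

*ii. Inversion of $L$.* For $n\le N$ the operator $\ell(\Omega+i\partial_t)$ has norm at most $3n\ell\le1$. The Neumann series therefore defines $F^{-1}$, with norm at most 1.

Let $If=\int_0^te^{-i\Omega(t-s)}f(s)\,ds$. Repeated differentiation gives

$$\partial_t^rIf=I\,\partial_t^rf+e^{-i\Omega t}\sum_{b=0}^{r-1}(-i\Omega)^{r-1-b}\,\partial_t^bf(0). \tag{12}$$

The first term is bounded by $(2n)^r|f|_n(2T/n)(e^{nt/2T}-1)$ and the second by $(2n)^r|f|_n/n$. Since $2T\ge1$, the operator $G=IF^{-1}$ satisfies

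$$LGf=f,\qquad Gf|_{t=0}=0,\qquad 3n\,|Gf|_n\le6T\,|f|_n . \tag{13}$$

We now define

$$\psi_n=\psi_n^{\rm lin}-G\mathcal N_n,\qquad\psi_n^{\rm lin}=-G\,D_A(h_n^{AB}\hat k_B).$$

Here $\mathcal N_n$ is the coefficient of $\xi^n$ in $\mathcal N$, which involves only lower orders of $\psi$. Each $\psi_n$ has grade $n$, is a polynomial in $h$, and does not depend on $T$.

*iii. The linear term.* A mode $q$ in shell $n\le N$ contributes to $\psi_n^{\rm lin}$ the amount

$$-\frac{(\hat k_A+\ell q_A)\,\hat k_B\,d\hat h^{AB}}{2+\ell(\Omega+q_0)}\;e^{i\mathbf q\cdot\mathbf x}\,B(t),\qquad B=I\,e^{-iq_0t}. \tag{14}$$

Because $n\ell\le1/3$, the numerator is at most $\frac83\,d|\hat h|$ and the denominator is at least $\frac43$.

Direct integration gives $|B|\le\tau$. By (12) and $\tau\ge1/n$,

$$|\partial_t^rB|\le n^r\tau+rn^{r-1}\le(1+r)\,n^r\tau\le(2n)^r\tau .$$

Thus $|\psi_n^{\rm lin}|_n$ is at most twice the integral of $\tau\,d|\hat h|$ over shell $n$, and

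$$\sum_n3n\,e^n|\psi_n^{\rm lin}|_n\le6e\,\vartheta\le17\vartheta .$$

*iv. The nonlinear terms.* Let $u_M=\sum_{n\le M}3n\,e^n|\psi_n|_n$, with $u_0=0$. Suppose that $u=u_{M-1}\le30\vartheta$, so that $u\le0.03$. By (10) and $3n\ell\le1$,

$$\sum_{n\le M}e^n|\mathcal N_n|_n\le u^2+H(2\sqrt2+u+1)\,u\le u\,(u+4H)\le30\cdot42\,\vartheta^2 .$$

Then (13) gives $u_M\le17\vartheta+7560\,T\vartheta^2\le25\vartheta$. By induction $u_N\le30\vartheta$. In particular,

$$\sum_{n\le N}e^{n/2}\|\psi_n(t)\|\le10\vartheta,\qquad a\equiv\sum_{n\le N}e^n\|\partial_t\psi_n(0)\|\le20\vartheta . \tag{15}$$

## III. THE EXACT SOLUTION

We solve (7) by a series $\chi=1+\sum_{n\ge1}\xi^n\chi_n$, with the Cauchy data of $e^{-i\psi_</\ell}$:

$$\chi=1,\qquad i\ell\,\partial_t\chi=\partial_t\psi_<\qquad\text{at }t=0 . \tag{16}$$

This is a positive-frequency prescription, since $G$ produces no homogeneous solution of $F$. For series in $\xi$ we use the submultiplicative norm $[f]=\sum_ne^{n/2}\|f_n(t)\|$.

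*i. A bound on the wave function.* We claim that

$$H\le\frac{0.003}T,\quad a\le\frac{0.02}T\qquad\Longrightarrow\qquad[\chi]\le e^{0.042/\ell}\quad(0\le t\le T). \tag{17}$$

The hypotheses follow from (11) and (15), and only they are used in this step.

Put $V_A=D_A\chi$, $J^A=h^{AB}V_B$ and $\pi=D_0\chi+J^0$. On a spatial mode, $(D_1,\dots,D_4)$ is multiplication by a real vector $\mathbf P$ of length $\omega=1+\ell\Omega$. At order $n\ge1$, equation (7) reads

$$D_0\chi_n=\pi_n-J_n^0,\qquad D_0\pi_n=\omega^2\chi_n-\mathbf P\cdot\mathbf J_n . \tag{18}$$

The source $J_n$ involves only lower orders, and all terms have grade $n$.

Without sources, $|\pi|^2+\omega^2|\chi|^2$ is conserved and

$$e^{-it/\ell}\chi(t)=\chi(0)\cos\frac{\omega t}\ell-\frac{i\pi(0)}{\omega}\sin\frac{\omega t}\ell .$$

We have $\chi_n(0)=0$ and $\omega\le1+n\ell$. Duhamel's formula therefore gives

$$\|\chi_n(t)\|\le\frac t\ell\|\pi_n(0)\|+\frac1\ell\int_0^t\|J_n\|\,ds, \tag{19}$$

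$$\|V_n(t)\|\le\|\pi_n(0)\|+\|J_n(t)\|+\left(\frac1\ell+n\right)\int_0^t\|J_n\|\,ds . \tag{20}$$

By (16),

$$\sum_{n\ge1}e^n\|\pi_n(0)\|\le a+H(\sqrt2+a)\le0.025/T .$$

Let $\langle f\rangle_n=\sup_te^{-\kappa_nt}\|f(t)\|$, where $\kappa_n=(\ell^{-1}+n)/(100T)$. Since $\kappa_n$ increases with $n$, we have $\langle J_n\rangle_n\le\sum_jH_j\langle V_{n-j}\rangle_{n-j}$. Equation (20) gives

$$\langle V_n\rangle_n\le\|\pi_n(0)\|+101\,T\langle J_n\rangle_n .$$

The zeroth-order term of $V$ is $\hat k$. Every partial sum $\mathcal V$ of $\sum_{n\ge0}e^n\langle V_n\rangle_n$ thus obeys

$$\mathcal V\le\sqrt2+0.025+0.303\,\mathcal V .$$

Hence $\mathcal V\le2.1$ and $\sum_n e^n\langle J_n\rangle_n\le0.0063/T$. Inserting this in (19), with $e^{\kappa_nT}=e^{0.01/\ell}e^{n/100}$, we find

$$[\chi-1]\le\frac{0.032}\ell\,e^{0.01/\ell}\le e^{0.042/\ell}-1 .$$

This proves (17).

At $\xi=1$ the series for $\chi$, $V$ and $\pi$ converge geometrically, and so do their spatial derivatives. By (18), $\chi$ and $\pi$ are $C^1$ in time. The same is then true of $D_0\chi=(\pi-\sum_{b=1}^4h^{0b}D_b\chi)/(1+h^{00})$. The sum is therefore a $C^2$ solution of (7).

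*ii. Absence of zeros.* The series $e^{-i\psi_</\ell}$ solves (7) through order $\xi^N$ and has the data (16). By uniqueness for (18), it agrees with $\chi$ through that order. Consequently

$$w=\chi\,e^{i\psi_</\ell}-1$$

has $w_n=0$ for $n\le N$. On the other hand, (15) gives $[\psi_<]\le0.01$, so that

$$[w]\le e^{0.052/\ell}-1\le y^{-1}-1,\qquad y=e^{-1/(16\ell)} .$$

Now set $\xi=1$ and take $|\mathrm{Im}\,\mathbf x|\le1/8$. Since $w_n$ has grade $n$ and $N+1>1/(3\ell)$,

$$|w|\le\sum_{n>N}e^{n/8}\|w_n\|\le e^{-3(N+1)/8}\,[w]\le y-y^2\le\tfrac14 . \tag{21}$$

The exponential gain from the vanishing low orders exceeds the exponential growth allowed by (17), for every $\ell$. Thus $\chi=e^{-i\Phi/\hbar}$, with

$$\Phi=E\psi_<+i\hbar\ln(1+w),\qquad|\Phi|\le\frac E{100\,T}+\frac\hbar3 . \tag{22}$$

*iii. Convergence.* Replace $h$ by $\zeta h$, where $|\zeta|\le1/\delta$. All $\psi_n$ and $\chi_n$ are polynomials in $\zeta$, and the estimates above are uniform in $\zeta$. Hence $\Phi$ is holomorphic in $|\zeta|<1/\delta$, vanishes at $\zeta=0$ and obeys (22). Cauchy's inequality gives (6) when $\rho$ is restored. This completes the proof of the main result.

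*iv. Powers of $\gamma_{\mu\nu}$.* Let $\epsilon_\gamma$ and $\delta_\gamma$ be the quantities (4) and (5) formed with $\gamma$. The weight in (4) is submultiplicative. For small $\epsilon_\gamma$, the part of (3) nonlinear in $\gamma$ therefore has norm $O(\epsilon_\gamma^2)$, and contributes $O(T^2\epsilon_\gamma^2/\rho^2)$ to $\delta$.

Apply step iii to the holomorphic family $h(\zeta\gamma)$. It follows that (6) also holds for the expansion in powers of $\gamma$, with $\delta$ replaced by

$$\delta'=C\left(\delta_\gamma+T\epsilon_\gamma/\rho\right). \tag{23}$$

Here and below, $C$ denotes an absolute constant.

## IV. DISPERSION RELATIONS AND PARTICLE MOTION

Let $\phi_{[p]}$ be the wave obtained by truncating $\Phi$ at order $p$, and let $\mathcal F=E\rho^2/(\hbar T)$ be the Fresnel number. By (6),

$$\left|\frac{\phi}{\phi_{[p]}}-1\right|\le\exp\left[\left(\frac13+\frac{\mathcal F}{100}\right)\frac{\delta^{p+1}}{1-\delta}\right]-1 . \tag{24}$$

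The number of orders needed for a given accuracy grows at most logarithmically with the frequency.

For a real metric, the momentum $P_\mu=k_\mu+\mathrm{Re}\,\Phi_{,\mu}$ and the amplitude $A=e^{\mathrm{Im}\,\Phi/\hbar}$ satisfy the usual quantum dispersion relation

$$g^{\mu\nu}P_\mu P_\nu=m^2+\hbar^2\,\nabla^\mu\nabla_\mu A/A .$$

By (21), $A$ has no zeros, so this effective mass is finite throughout $0\le t\le T$. Since $\Phi$ is single valued, $\oint P_\mu dx^\mu=0$ on every loop. The field cannot create a quantized vortex in this wave during that time.

We next let $\hbar\to0$ at fixed $k$, assuming $10^3\epsilon T^2/\rho^2<1$. On functions of a fixed grade, $F^{-1}\to\frac12$ and $\Omega\to\Omega_0=\mathbf v\cdot\mathbf q$ in operator norm. The identity $I-I_0=-iI(\Omega-\Omega_0)I_0$ gives $I\to I_0$. Each $\psi_n$ therefore converges to the corresponding term of (8) with $\ell=0$.

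The bounds (15) and (21) then give $\Phi\to\Phi_{\rm cl}$ uniformly, where $S=k\cdot x+\Phi_{\rm cl}$ solves $g^{\mu\nu}S_{,\mu}S_{,\nu}=m^2$. The integral curves of $\nabla S$ are geodesics of the full metric.

To first order, $h^{AB}k_Ak_B=-\gamma_{\mu\nu}k^\mu k^\nu$. The classical limit of (14) is thus

$$\Phi_{\rm cl}^{(1)}=\frac1{2E}\int_0^t\gamma_{\mu\nu}\big(s,\mathbf x-\mathbf v(t-s)\big)\,k^\mu k^\nu\,ds . \tag{25}$$

This is (1) evaluated on the straight path parallel to $k$, along which the antisymmetric part of $K_\lambda$ drops out. It is also the phase of Linet and Tourrenc and of Stodolsky [14].

At finite $\hbar$, the first term cannot in general be real. In the de Donder gauge it obeys

$$2k^\mu\Phi^{(1)}_{,\mu}+i\hbar\,\partial^2\Phi^{(1)}=\gamma_{\mu\nu}k^\mu k^\nu .$$

A real solution would have $\partial^2\Phi^{(1)}=0$, and hence $R_{\mu\nu}k^\mu k^\nu=0$ at linear order. The missing imaginary part describes Ricci focusing and diffraction, both of which (14) contains.

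## V. THE RANGE OF VALIDITY

*i. A gravitational lens.* For a localized static source, (5) is much better than its worst-case bound. Take the Plummer field $\gamma_{\mu\nu}=-2U\delta_{\mu\nu}$, where

$$U=\frac{GM}{\sqrt{r^2+b^2}}=\frac{GMb}{2\pi^2}\int\frac{K_1(bq)}q\,e^{i\mathbf q\cdot\mathbf x}\,d^3q .$$

Here $q=|\mathbf q|$ and $K_1$ is the Bessel function. With $\rho=b/2$, the measure $d\sigma$ formed with $\gamma$ is isotropic, and its radial density is at most $CGMe^{-bq/4}$.

Let $\theta$ be the angle between $\mathbf q$ and $\mathbf v$. Then $d\cos\theta=(1+\ell\Omega)\,d\Omega/(vq)$. Moreover $|\Omega|\le q$, $|\Omega|\tau\le2$, and $\ell\Omega$ varies by at most $2v$. The angular average of $\tau$ therefore satisfies, for every $\hbar$,

$$\bar\tau\le\min\left\{T,\ \frac4{vq}\ln\left(1+\frac{qT}2\right)+\frac2q\right\}.$$

Splitting the radial integral at $q=1/T$ and using (23), we obtain

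$$\delta'\le C\,\frac{GM\,T}{v\,b^2}\,\ln^2\frac{4T}b . \tag{26}$$

The thin-lens focal time is $vb^2/[2GM(1+v^2)]$. Up to a constant and the squared logarithm, the series converges until focusing occurs, at all wavelengths and for massless particles too.

*ii. Caustics.* The scaling $\epsilon\sim(\rho/T)^2$ cannot be improved. We show that *for every $T\ge10^5\rho$ there is a static metric with $\epsilon<66(\rho/T)^2$ for which the series diverges somewhere on $t=T$, for all sufficiently small $\hbar$.*

Set $\rho=1$, write $x=x^1$, and take $\mathbf v$ along the positive $x^3$ axis, with any $0\le v\le1$. Consider

$$g^{\mu\nu}=\eta^{\mu\nu}+\zeta\cos x\;l^\mu l^\nu,\qquad l^\mu\partial_\mu=\partial_t-\partial_3 . \tag{27}$$

Here $\sqrt{-g}=1$ and $\epsilon=4e|\zeta|$. Let $\zeta_0=6/T^2$, for which $\epsilon<66/T^2$.

The data (16) do not depend on $T$. We may therefore apply (11) and (15) with propagation time 1, which gives $H\le3\epsilon$ and $a\le20\epsilon$. The hypotheses of (17) then hold up to time $T$ for all $|\zeta|\le\zeta_0$. Hence $\chi$ is holomorphic in this disc, and $|\chi|\le e^{0.042/\ell}$.

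Suppose that, along a sequence $\ell\to0$, the series $\psi=\sum_p\zeta^p\psi^{(p)}$ converges at $\zeta_0$ everywhere on $t=T$. Then $\chi=e^{-i\psi/\ell}$ in $|\zeta|<\zeta_0$, so that $\mathrm{Im}\,\psi\le0.042$ there.

Carathéodory's inequality states that a holomorphic function on $|\zeta|<R$, vanishing at 0 and with imaginary part at most $M$, has Taylor coefficients bounded by $2M/R^p$. Thus $|\psi^{(p)}|\le0.084\,\zeta_0^{-p}$.

For $N\ge2p$ the term $\zeta^p\psi^{(p)}$ is $\psi_{2p}$. The bound therefore passes to its classical limit $\psi_{\rm cl}^{(p)}$, which is an even trigonometric polynomial of degree at most $p$ in $x$. Bernstein's inequality, $\sup|f'|\le p\sup|f|$ for such polynomials, gives

$$|\partial_x^2\psi_{\rm cl}^{(p)}(T,0)|\le0.084\,p^2\,\zeta_0^{-p}. \tag{28}$$

The formal series $s=t+\psi_{\rm cl}$ satisfies

$$s_t^2-s_x^2-1+\zeta\cos x\,(s_t+v)^2=0 .$$

At $x=0$ we have $s_x=0$, and $s_t=s_0(\zeta)$ is the root of $s_0^2-1+\zeta(s_0+v)^2=0$ near 1. Differentiating twice in $x$, we find that $Y=s_{xx}(t,0)$ obeys

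$$\alpha\dot Y=Y^2+\beta^2,\qquad\alpha=s_0+\zeta(s_0+v),\qquad\beta^2=\tfrac12\zeta(s_0+v)^2 .$$

Since $Y(0)=0$, the solution is $Y=\beta\tan(\beta t/\alpha)$. At $\zeta=\zeta_0$ we have $\beta T/\alpha>1.7>\pi/2$. Hence $Y(T)$ has a pole in $0<\zeta<\zeta_0$, whereas (28) makes it holomorphic in $|\zeta|<\zeta_0$. This contradiction proves the statement.

*iii. The initial data.* The free value of $\partial_t\phi$ cannot replace (16). For the flat metric $ds^2=\nu^2dt^2-d\mathbf x^2$, with $\nu^2=1+\zeta$, free data give

$$\phi\propto(\nu+1)e^{-i\nu\Theta}+(\nu-1)e^{i\nu\Theta},\qquad\Theta=Et/\hbar .$$

This vanishes at the fixed points of

$$\nu\mapsto\frac{\pi j}\Theta-\frac i{2\Theta}\ln\frac{1+\nu}{1-\nu},\qquad j\in\mathbb Z .$$

Fix $\nu_0\in(0,1)$ and let $j$ be the integer nearest to $\nu_0\Theta/\pi$. For large $\Theta$ the map is a contraction of any given small disc about $\nu_0$. Since $\nu_0$ may be arbitrarily close to 1, the radius of convergence of $\ln\phi$ in $\zeta$ tends to zero with $\hbar$.

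*iv. Analyticity.* Smoothness of the field is not enough. In (27), replace $\cos x$ by a smooth, bounded, positive function $f(u)$ of $u=t-x^3$, and take $m=0$. On functions of $t$ and $x^3$ the wave operator factorizes as

$$(\partial_t-\partial_3)\left[\partial_t+\partial_3+\zeta f\,(\partial_t-\partial_3)\right].$$

The right-moving solution equal to $\phi_0$ at $t=0$ is exactly $e^{-iEu_0/\hbar}$, where

$$\int_{u_0}^u\frac{du'}{f(u')}=\zeta\,(2t-u+u_0).$$

Suppose that $u_0$ is analytic in $\zeta$ near 0 at a point with $t>0$. Its derivative there is $-2tf(u)\ne0$, so $\zeta$ is analytic in $u_0$. The last equation then forces $f$ to be analytic near $u$.

## VI. CONCLUSIONS

The representation of a particle as a plane wave times a gravitational phase factor is exact when the phase is allowed to be complex. For analytic fields with $\delta<1$, the phase is a convergent series with the explicit bound (6). One estimate covers diffraction and geometrical optics, massive and massless particles, and static and time-dependent fields.

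The phase generated by $K_\lambda$ is the classical limit of the first term. The full series supplies the curvature terms, the higher orders and the error bound (24).

The general condition $\epsilon\lesssim(\rho/T)^2$ has the optimal form, and the obstruction is the formation of caustics. We have placed the best constant only between $10^{-3}$ and 66, and we do not know whether the logarithm in (26) is needed. Our results concern the initial value problem for a scalar particle. Point masses, horizons, spin and stationary scattering states are not treated.

## References

[1] Y. Q. Cai and G. Papini, Class. Quantum Grav. **6**, 407 (1989).

[2] G. Papini, *Classical and quantum aspects of particle propagation in external gravitational fields*, arXiv:1704.08163.

[3] S. M. Rytov, Izv. Akad. Nauk SSSR, Ser. Fiz. **2**, 223 (1937); J. B. Keller, J. Opt. Soc. Am. **59**, 1003 (1969).

[4] M. Machida, *The inverse Rytov series for diffuse optical tomography*, arXiv:2201.08651.

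[5] M. Mizuno and T. Suyama, Phys. Rev. D **108**, 043511 (2023).

[6] H. Yarimoto and M. Oguri, *The Born approximation in wave optics gravitational lensing revisited*, arXiv:2412.07272.

[7] M. Carrillo González, A. Heavens and L. Whiteway, *Three-dimensional wave optics for weak-field lensing of gravitational waves*, arXiv:2607.05491.

[8] J. Feldbrugge, S. Crew and U.-L. Pen, *Resurgence and hyperasymptotics in wave optics astronomy*, arXiv:2602.21493.

[9] P. M. Alsing, J. C. Evans and K. K. Nandi, arXiv:gr-qc/0010065; E. Bruyère and C. Pitrou, arXiv:2601.10239.

[10] M. Hitrik and J. Sjöstrand, *Two minicourses on analytic microlocal analysis*, arXiv:1508.00649.

[11] P. Gérard, *Remarques sur l'analyse semi-classique de l'équation de Schrödinger non linéaire*, Séminaire Équations aux Dérivées Partielles, École Polytechnique (1992–1993).

[12] A. Giorgilli and L. Galgani, Celest. Mech. **37**, 95 (1985).

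[13] L. Nirenberg, J. Differential Geom. **6**, 561 (1972); T. Nishida, J. Differential Geom. **12**, 629 (1977).

[14] B. Linet and P. Tourrenc, Can. J. Phys. **54**, 1129 (1976); L. Stodolsky, Gen. Relativ. Gravit. **11**, 391 (1979).
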